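\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Supports and primary decomposition]{Supports of Knots and the Primary Decomposition Conjecture for the Solvable Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cochran, Harvey and Leidy localized the quotient $\GG_n=\F_n/\F_{n.5}$ of the solvable filtration of the knot concordance group at sequences of $n$ polynomials. They conjectured that the image of $\GG_n$ in the product of its localizations is their direct sum. We disprove this for every $n\geq 2$, and we determine all the sets of sequences at which a knot can survive. These are exactly the finite unions of \emph{flats}, where a flat is the set of sequences in which the first entry and some of the others are prescribed. It follows that $\GG_n$ is filtered by dimension of support, and that each successive quotient embeds in a direct sum of localizations.
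\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\mathcal C$ be the group of smooth concordance classes of knots in $S^3$. Cochran, Orr and Teichner \cite{COT} defined the \textbf{$(n)$-solvable filtration}
$$
\cdots\subset\F_{n+1}\subset\F_{n.5}\subset\F_n\subset\cdots\subset\F_0\subset\mathcal C ,
$$
and much of what is known about $\mathcal C$ concerns the quotients $\GG_n=\F_n/\F_{n.5}$. The first of these is understood through Levine's algebraic concordance group, which is analyzed one prime factor of the Alexander polynomial at a time \cite{Le}.

Cochran, Harvey and Leidy \cite{CHL} proposed a similar analysis of every $\GG_n$. The role of a prime is played by a sequence $\cP=(p_1,\dots,p_n)$ of polynomials, where $p_k$ describes torsion in the $k^{th}$ higher-order Alexander module. They attached to $\cP$ a filtration $\{\F^{\cP}_h\}$ with $\F_h\subset\F_h^{\cP}$. We call
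$$
\psi_{\cP}:\GG_n\longrightarrow \LL_{\cP}\equiv\frac{\F_n}{\F_n\cap\F^{\cP}_{n.5}}
$$
the \textbf{localization of $\GG_n$ at $\cP$}. Letting $\cP$ range over a set $\PP_n$ of ``distinct'' sequences gives
$$
\psi:\GG_n\longrightarrow\prod_{\cP\in\PP_n}\LL_{\cP}.
$$
Their \textbf{primary decomposition conjecture} \cite[Section 1]{CHL} asserts that the image of $\psi$ is $\bigoplus_{\cP}\LL_{\cP}$. The evidence was an infinite rank subgroup, for each $\cP$, that survives at $\cP$ and nowhere else.

We settle this conjecture. To describe the answer we fix the index set. Let $\Pi_1$ be a non-empty set of pairwise coprime non-trivial Alexander polynomials. Let $\Pi$ be an infinite set of non-trivial Alexander polynomials that are pairwise strongly coprime (Section~\ref{sec:series}). Put
$$
\PP_n=\Pi_1\times\Pi^{\,n-1}.
$$
For instance, both sets may consist of the polynomials $(kt-(k+1))((k+1)t-k)$ with $k\geq1$, as in \cite[Corollary 7.8]{CHL}. The failure of the conjecture does not depend on this choice (Remark~\ref{rem:index}).

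The \textbf{support} of $K\in\GG_n$ is
$$
\supp K=\{\cP\in\PP_n~|~\psi_{\cP}(K)\neq0\}.
$$
A \textbf{flat} is a subset of $\PP_n$ obtained by prescribing the first entry and any collection of the other entries. Its \textbf{dimension} is the number of entries left free. The conjecture predicts that every support is finite, that is, a finite union of flats of dimension zero.

\begin{thm}\label{thm:main}
Let $n\geq1$. A subset of $\PP_n$ is the support of an element of $\GG_n$ if and only if it is a finite union of flats. Each such set is the support of a knot that has infinite order in $\LL_{\cP}$ for every $\cP$ in the set.
\end{thm}

\begin{cor}\label{cor:false}
The primary decomposition conjecture is false for every $n\geq2$. The image of $\psi$ is not contained in $\bigoplus\LL_{\cP}$ and does not contain it. Both statements remain true modulo torsion.
\end{cor}

Theorem~\ref{thm:main} also indicates what should replace the conjecture. We name a flat by the sequence $f$ that lists its prescribed entries and has the polynomial $1$ in each free position, and we write $|f|\subset\PP_n$ for the flat itself. Localization at $f$ makes sense, and $\LL_f$ is a common quotient of the groups $\LL_{\cP}$ with $\cP\in|f|$. It behaves like localization at the generic point of a subvariety. Let $\GG_n^d$ consist of the elements whose support contains no flat of dimension greater than $d$, so that
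$$
\ker\psi=\GG_n^{-1}\subset\GG_n^0\subset\dots\subset\GG_n^{n-1}=\GG_n .
$$

\begin{thm}\label{thm:decomp}
Each $\GG^d_n$ is a subgroup. For $0\leq d\leq n-1$, localization induces an embedding
$$
\GG_n^d/\GG_n^{d-1}\hookrightarrow\bigoplus_{\dim f=d}\LL_f ,
$$
whose image contains an infinite cyclic subgroup of every summand.
\end{thm}

Thus $\GG_n$ is decomposed in $n$ stages, as a module over a commutative ring is filtered by dimension of support. The subgroups of \cite[Corollary 7.8]{CHL} lie in the lowest stage $\GG_n^0$. For some flats we obtain infinite rank from infections of the square knot.

\begin{thm}\label{thm:square}
Let $n\geq 1$, and let $q$ be the Alexander polynomial of a non-trivial torus knot. There is a subgroup $\Z^\infty\subset\GG_n$ that injects into $\LL_{\cP}$ for every sequence $\cP$ whose first entry is divisible by $q$.
\end{thm}

We now review earlier work. Most results on primary decomposition concern the classical Alexander polynomial. Casson--Gordon invariants and various von Neumann $\rho$-invariants are known to split along coprime Alexander polynomials \cite{Ki,KK,KKK}. For smooth concordance of topologically slice knots, Cha \cite{Cha} gave evidence for a primary decomposition, and Livingston \cite{Li} showed that a strong form of it fails. At higher order, Burke \cite{Bu} found further families in $\GG_n$ by infection along string links.

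The closest precedent for our results is \cite[Section 9]{CHL}. There the knots of Cochran--Teichner \cite{CT} and Cochran--Kim \cite{CK} are shown to survive a large localization at the last level, and so to differ from iterated doubles. Our non-triviality proof combines the bordism method of \cite{CHL3,CHL} with two ideas from \cite{CT}: the induction on pairs of commutators, and the use of the Cheeger--Gromov bound. We adapt that induction so that it starts at any depth and tolerates a localization at every level.

The two halves of Theorem~\ref{thm:main} have different proofs. That a knot dies at $\cP$ is witnessed by finitely many relations in the fundamental group of a compact $4$-manifold, and these involve finitely many polynomials. A compactness argument then shows that supports are finite unions of flats (Section~\ref{sec:support}). To realize a flat, we compose one infection operator for each prescribed entry (Section~\ref{sec:operators}). The classical Alexander module of the operator detects that entry. Its higher-order modules have positive rank over the group ring of the commutator subgroup, so the localizations at the free entries that follow cannot kill them (Sections~\ref{sec:trivial} and \ref{sec:nontrivial}).

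We do not compute the kernel or the image of $\psi$. We also do not settle two harder conjectures: that topologically concordant knots with coprime Alexander polynomials are topologically slice, and that many doubling operators are injective on $\mathcal C$.

Statement numbers in \cite{CHL} refer to its arXiv version.

\section{The derived series localized at $\cP$}\label{sec:series}

This section collects the results from \cite{CHL} that we use. Polynomials are non-zero elements of $\Q[t^{\pm1}]$. Two polynomials are \textbf{strongly coprime} if there is no equation $r^a=s^b$ in which $r$ and $s$ are non-zero complex roots of the first and second polynomial, and $a,b$ are non-zero integers. In particular, $1$ is strongly coprime to every polynomial.

Let $G$ be a finitely generated group with $\beta_1(G)=1$, and let $\cP=(p_1,\dots,p_n)$ be any sequence of polynomials. Set $G^{(0)}_{\cP}=G$, and let $G^{(1)}_{\cP}$ be the kernel of $G\twoheadrightarrow\Z$. Write $\G_k=G/G^{(k)}_{\cP}$. For $1\leq k\leq n$, call a pair $(q,a)$ \textbf{admissible at level $k$} if $q$ is a polynomial with $q(1)\neq0$ and
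\begin{itemize}
\item for $k=1$: $q$ is coprime to $p_1$, and $a\in G$ maps to a generator of $\Z$;
\item for $k\geq2$: $q$ is strongly coprime to $p_k$, and $a\in G^{(k-1)}_{\cP}$.
\end{itemize}
The products of the elements $q(a)$, for admissible $(q,a)$, form a right divisor set $S_k\subset\Q\G_k$ that is closed under the involution. The (polarized) \textbf{derived series localized at $\cP$} is defined recursively \cite[Definition 4.15]{CHL} by
\begin{equation}\label{eq:series}
G^{(k+1)}_{\cP}=\ker\left(G^{(k)}_{\cP}\longrightarrow
\frac{G^{(k)}_{\cP}}{[G^{(k)}_{\cP},G^{(k)}_{\cP}]}\otimes_{\Z\G_k}\Q\G_kS_k^{-1}\right).
\end{equation}
The successive quotients are torsion-free abelian. Hence $G^{(k)}\subset G^{(k)}_{\cP}$, and each $\G_k$ is poly-(torsion-free abelian), abbreviated PTFA. The series is preserved by homomorphisms that induce an isomorphism on $H_1$ \cite[Theorem 4.16]{CHL}.

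By \cite[Proposition 3.1]{CHL}, after clearing denominators, an element $x\in G^{(k)}_{\cP}$ lies in $G^{(k+1)}_{\cP}$ if and only if it has a \textbf{certificate}. By this we mean finitely many pairs $(q_j,a_j)$, admissible at level $k$ and with $q_j\in\Z[t^{\pm1}]$, and finitely many elements $u_l,v_l\in G^{(k)}_{\cP}$, such that
\begin{equation}\label{eq:certificate}
\prod_g g^{-1}x^{c_g}g=\prod_l[u_l,v_l],\qquad\text{where}\quad \sum_gc_g\,g=\prod_jq_j(a_j)\in\Z G .
\end{equation}
The first product is taken in any chosen order.

Let $M_K$ denote zero surgery on a knot $K$. A compact connected spin $4$-manifold $W$ with $H_1(W)\cong\Z$ is an \textbf{$(n,\cP)$-bordism} if $H_2(W)/H_2(\partial W)$ has a basis of embedded surfaces $\{L_i,D_i\}$ such that
\begin{itemize}
\item their normal bundles are trivial;
\item their only intersections are one transverse point of each $L_i\cap D_i$;
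\item their fundamental groups map into $\pi_1(W)^{(n)}_{\cP}$.
\end{itemize}
It is an \textbf{$(n,\cP)$-solution} for $K$ if also $\partial W=M_K$ and $H_1(M_K)\to H_1(W)$ is an isomorphism. It is an \textbf{$(n.5,\cP)$-solution} if in addition each $\pi_1(L_i)$ maps into $\pi_1(W)^{(n+1)}_{\cP}$. The knots that have such solutions form subgroups $\F^{\cP}_n$ and $\F^{\cP}_{n.5}$ of $\mathcal C$ \cite[Proposition 2.5]{CHL}. The ordinary derived series gives $\F_n$ and $\F_{n.5}$ in the same way.

For a compact $4$-manifold $W$ and $\phi:\pi_1(W)\to\G$, the \textbf{signature defect} $\sigma^{(2)}(W,\phi)-\sigma(W)$ equals the von Neumann invariant $\rho(\partial W,\phi)$. It is additive under gluing along boundary components. If $\phi:\pi_1(M_J)\to\G$ is trivial then $\rho(M_J,\phi)=0$. If its image is infinite cyclic, then $\rho(M_J,\phi)$ is the average $\rho_0(J)$ of the Levine--Tristram signatures \cite[Proposition 5.1]{CHL}.

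\begin{thm}[{\cite[Theorems 4.12, 5.2, 7.15, Lemma 7.16]{CHL}}]\label{thm:CHL}\
\begin{enumerate}
\item If $k\geq2$ and $a\in G^{(k-1)}_{\cP}/G^{(k)}_{\cP}$ is non-trivial, then $\Q\G_k/p_k(a)\Q\G_k$ has no $S_k$-torsion.
\item An $(n.5,\cP)$-solution $V$ has zero signature defect for every PTFA coefficient system that kills $\pi_1(V)^{(n+1)}_{\cP}$.
\item Let $W$ be an $(n,\cP)$-bordism whose boundary components are zero surgeries on knots. Let $G=\pi_1(W)$ and $1\leq k\leq n$. Let $\R=\Q\G_kS^{-1}$, where $S$ is a right divisor set closed under the involution. Then the Blanchfield form vanishes on the kernel of $TH_1(\partial W;\R)\to TH_1(W;\R)$, where $T$ denotes the torsion submodule.
\item For such $\R$, if $\pi_1(M_K)\to\G_k$ has infinite cyclic image, then the Blanchfield form on $H_1(M_K;\R)$ is non-singular.
\end{enumerate}
\end{thm}

\section{The support of a knot}\label{sec:support}

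We first compare the series for different sequences.

\begin{lem}\label{lem:coarse}
Suppose each entry of $\cP'$ divides the corresponding entry of $\cP$. Then $G^{(k)}_{\cP}\subset G^{(k)}_{\cP'}$ for all $k\leq n+1$. Hence $\psi_{\cP'}$ factors through $\psi_{\cP}$.
\end{lem}

\begin{proof}
By induction on $k$, a certificate for $\cP$ is also a certificate for $\cP'$. So an $(n.5,\cP)$-solution is an $(n.5,\cP')$-solution.
\end{proof}

Let $\overline\PP_n=\Pi_1\times(\Pi\cup\{1\})^{n-1}$ be the set of names of flats. Call a sequence $f^1,f^2,\dots$ in $\overline\PP_n$ \textbf{convergent} if, in each position, the entries are either all equal or pairwise distinct. Its \textbf{limit} $f^\infty$ has the common entry in positions of the first kind, and $1$ in positions of the second kind. The first entry of $f^\infty$ may be $1$. Every infinite sequence in $\overline\PP_n$ has a convergent subsequence.

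\begin{lem}\label{lem:finite}
Let $f^i$ converge to $f^\infty$. If $k\leq n+1$ and $x\in G^{(k)}_{f^\infty}$, then $x\in G^{(k)}_{f^i}$ for all large $i$.
\end{lem}

\begin{proof}
For $k\leq1$ the subgroup does not depend on the sequence of polynomials. Assume the lemma up to $k$, and let $x\in G^{(k+1)}_{f^\infty}$. Choose a certificate \eqref{eq:certificate}. By induction, for large $i$ the elements $x,u_l,v_l$ lie in $G^{(k)}_{f^i}$ and the elements $a_j$ lie in $G^{(k-1)}_{f^i}$.

It remains to check the polynomials $q_j$. If the $k^{th}$ entries of the $f^i$ are all equal, there is nothing to prove. Otherwise these entries are pairwise coprime if $k=1$, and pairwise strongly coprime if $k\geq2$. In the first case, a root of $q_j$ is a root of at most one of them. In the second case, it has a non-zero power in common with a root of at most one of them. The $q_j$ have finitely many roots, so all the pairs $(q_j,a_j)$ are admissible for $f^i$ when $i$ is large. The same certificate then shows that $x\in G^{(k+1)}_{f^i}$.
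\end{proof}

\begin{lem}\label{lem:closed}
Let $K\in\F_n$, and let $f^i$ converge to $f^\infty$. If $\psi_{f^i}(K)\neq0$ for all $i$, then $\psi_{f^\infty}(K)\neq0$ and $f^\infty\in\overline\PP_n$.
\end{lem}

\begin{proof}
Suppose that $V$ is an $(n.5,f^\infty)$-solution for $K$. Apply Lemma~\ref{lem:finite} to finite generating sets for the fundamental groups of its surfaces. Then $V$ is an $(n.5,f^i)$-solution for large $i$, which is a contradiction. So $\psi_{f^\infty}(K)\neq0$.

Now suppose that the first entry of $f^\infty$ is $1$. Let $V$ be an $(n)$-solution for $K$, and put $G=\pi_1(V)$. Since $H_1(G)\cong\Z$, multiplication by $t-1$ is surjective on the finitely generated $\Z[t^{\pm1}]$-module $G^{(1)}/G^{(2)}$. This module is therefore annihilated by a polynomial $q$ with $q(1)=1$. Hence $G^{(1)}\subset G^{(2)}_{f^\infty}$, and so $G^{(n)}\subset G^{(n+1)}_{f^\infty}$. Thus $V$ is an $(n.5,f^\infty)$-solution, which we have just excluded.
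\end{proof}

\begin{prop}\label{prop:support}
For $K\in\GG_n$, the set $\supp K$ is a finite union of flats. A flat $|f|$ is contained in $\supp K$ if and only if $\psi_f(K)\neq0$.
\end{prop}

\begin{proof}
If $\psi_f(K)\neq0$, then $|f|\subset\supp K$ by Lemma~\ref{lem:coarse}. Since $\Pi$ is infinite, $f$ is the limit of a convergent sequence in $|f|$. So Lemma~\ref{lem:closed} gives the converse.

The support is the union of the maximal flats that it contains. Suppose there are infinitely many. Choose a convergent sequence $f^i$ of distinct ones. By Lemma~\ref{lem:closed}, $|f^\infty|$ is a flat contained in $\supp K$. In at least one position the entries of the $f^i$ are pairwise distinct, so $|f^\infty|$ strictly contains $|f^i|$ for large $i$. This contradicts maximality.
\end{proof}

\section{The knot associated to a flat}\label{sec:operators}

Let $q$ be a non-trivial Alexander polynomial. Choose a knot $T$ with Alexander polynomial $q$, and let $R$ be the ribbon knot $T\#{-T}$. Its Alexander polynomial $q^2$ has degree at least $4$. Put $\pi=\pi_1(M_R)$, and let $\Sigma\subset M_R$ be a capped-off Seifert surface.

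Let $X_0\subset\pi^{(1)}$ be the image of a finite generating set of $\pi_1(\Sigma)$. With the convention $[x,y]=x^{-1}y^{-1}xy$, define
$$
X_{j+1}=\{\,[x,y],\ \ x^{-1}[x,y]x~|~x,y\in X_j\}.
$$
Then $X_j$ is a finite subset of $\pi^{(j+1)}$.

For $\ell\geq1$, choose a link $\eta\subset S^3-R$ with one component representing the conjugacy class of each element of $X_{\ell-1}$. After crossing changes in the complement of $R$, we may assume that $\eta$ is a trivial link in $S^3$.

\begin{defn}
$D_{q,\ell}(J)$ is the knot obtained from $R$ by infection with $J$ along every component of $\eta$.
\end{defn}

There is a standard cobordism $E$ from $M_{D_{q,\ell}(J)}$ to the disjoint union of $M_R$ and one copy of $M_J$ for each component of $\eta$. We call the first manifold the \textbf{bottom} of $E$ and the others its \textbf{top}. By \cite[Lemmas 2.4 and 2.5]{CHL3}, the cobordism has these properties.
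\begin{itemize}
\item[(E1)] The inclusion of the bottom is an isomorphism on $H_1$, and the inclusion of the top is an isomorphism on $H_2$.
\item[(E2)] The signature defect is zero for every PTFA coefficient system.
\end{itemize}
In $E$, the meridian of $D_{q,\ell}(J)$ is homotopic to that of $R$. The meridian of each copy of $J$ is homotopic to the corresponding component of $\eta$.

The standard cobordism from zero surgery on a connected sum to the zero surgeries on the summands also satisfies (E1) and (E2), and in it all the meridians are homotopic \cite[Section 4]{COT2}. Both properties persist when the bottom of one such cobordism is glued to a top component of another. This follows from the Mayer--Vietoris sequence and additivity.

Now let $f\in\overline\PP_n$ have prescribed entries $q_1,\dots,q_s$ in positions
$$
1=k_1<k_2<\dots<k_s\leq n .
$$
Put $k_{s+1}=n+1$ and $\ell_i=k_{i+1}-k_i$. Write $R_i$ for the ribbon knot of $D_{q_i,\ell_i}$.

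\begin{defn}
$K_f(J)=D_{q_1,\ell_1}\circ D_{q_2,\ell_2}\circ\dots\circ D_{q_s,\ell_s}(J)$.
\end{defn}

Set $R_{s+1}=J$. Stacking the cobordisms $E$ gives a cobordism $E_f$ that satisfies (E1) and (E2). Its bottom is $M_{K_f(J)}$, and its top consists of copies of $M_{R_1},\dots,M_{R_{s+1}}$. There is one copy of $M_{R_1}$, and its meridian generates $H_1(E_f)$. For $i\leq s$, each infection curve in a copy of $M_{R_i}$ is homotopic to the meridian of a copy of $M_{R_{i+1}}$, which we call its \textbf{successor}. Every copy of $M_{R_{i+1}}$ is a successor.

\begin{lem}\label{lem:depth}
For $1\leq i\leq s+1$, the fundamental group of each copy of $M_{R_i}$ maps into $\pi_1(E_f)^{(k_i-1)}$.
\end{lem}

\begin{proof}
This is clear for $i=1$. If it holds for $i$, then the infection curves lie in the term of index $k_i-1+\ell_i=k_{i+1}-1$. The group of a successor is normally generated by its meridian, so the statement holds for $i+1$.
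\end{proof}

\section{Distinguishing concordance classes: Triviality}\label{sec:trivial}

The following argument extends that of \cite[Theorem 6.2]{CHL}.

\begin{thm}\label{thm:trivial}
If $J$ has Arf invariant zero, then $K_f(J)\in\F_n$. Moreover, $\psi_{\cP}(K_f(J))=0$ for every $\cP\in\PP_n$ outside $|f|$.
\end{thm}

\begin{proof}
Cap off each copy of $M_{R_1},\dots,M_{R_s}$ in $E_f$ with a ribbon disk exterior. Cap off each copy of $M_J$ with a $(0)$-solution $V_J$ whose fundamental group is generated by the meridian of $J$ \cite[Lemma 5.4]{COT2}. Call the result $Z$, and put $G=\pi_1(Z)$.

For each cap, the inclusion of the boundary is an isomorphism on $H_1$ and zero on $H_2$. So (E1) gives
$$
H_1(\partial Z)\cong H_1(Z),\qquad H_2(Z)\cong\bigoplus H_2(V_J).
$$
By Lemma~\ref{lem:depth}, each $\pi_1(V_J)$ maps into $G^{(n)}$. The surfaces in the copies of $V_J$ therefore make $Z$ an $(n)$-solution.

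Suppose $\cP\notin|f|$, so that $p_{k_i}\neq q_i$ for some $i$. Consider any copy of $M_{R_i}$, with group $\pi$ and meridian $\mu$. By Lemma~\ref{lem:depth} and the choice of $\Pi_1$ and $\Pi$, the pair $(q_i,\mu)$ is admissible at level $k_i$. Also $\pi^{(1)}$ maps into $G^{(k_i)}_{\cP}$. Since $q_i(\mu)^2$ annihilates $\pi^{(1)}/\pi^{(2)}$, every element of $\pi^{(1)}$ has a certificate, and so maps into $G^{(k_i+1)}_{\cP}$.

It follows that the infection curves lie in $G^{(k_i+\ell_i)}_{\cP}=G^{(k_{i+1})}_{\cP}$. This is one step deeper than in Lemma~\ref{lem:depth}. Continuing the induction of that lemma, we find that each $\pi_1(V_J)$ maps into $G^{(k_{s+1})}_{\cP}=G^{(n+1)}_{\cP}$. Thus $Z$ is an $(n.5,\cP)$-solution.
\end{proof}

\section{Distinguishing concordance classes: Nontriviality}\label{sec:nontrivial}

\subsection{The main theorems}

Cheeger and Gromov \cite{CG} showed that a closed $3$-manifold $M$ has a constant $C(M)$ with $|\rho(M,\phi)|\leq C(M)$ for all $\phi$. Let $C_f$ be the sum of these constants over all copies of $M_{R_1},\dots,M_{R_s}$ in $E_f$. It does not depend on $J$.

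Choose a knot $J_f$ with Arf invariant zero and $\rho_0(J_f)>C_f$. A sum of a large even number of trefoils of the appropriate handedness will do. Write $K_f=K_f(J_f)$.

\begin{thm}\label{thm:nontrivial}
Let $f_1,\dots,f_r\in\overline\PP_n$, with $r\geq1$ and repetitions allowed. Let $\cP$ be any sequence of $n$ polynomials such that each entry of each $f_a$ divides the corresponding entry of $\cP$. Then $K_{f_1}\#\cdots\#K_{f_r}$ has infinite order in $\LL_{\cP}$.
\end{thm}

We first deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Supports are finite unions of flats by Proposition~\ref{prop:support}. Given flats $|f_1|,\dots,|f_r|$, let $K=K_{f_1}\#\cdots\#K_{f_r}$, and fix $\cP\in\PP_n$. By Theorem~\ref{thm:trivial}, the summands with $\cP\notin|f_a|$ vanish in $\LL_{\cP}$. If any summands remain, their sum has infinite order by Theorem~\ref{thm:nontrivial}. So $\supp K=\bigcup_a|f_a|$.
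\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:false}]
Since $n\geq2$, there is a flat $|f|$ of positive dimension. The knot $K_f$ has infinite order in infinitely many $\LL_{\cP}$. So the image of $\psi$ is not contained in the direct sum.

Next let $\cP$ and $\cP'$ be distinct elements of $|f|$. Suppose that $K\in\GG_n$ has $\psi_{\cP}(K)=c\,\psi_{\cP}(K_f)$ for an integer $c\neq0$. By Lemma~\ref{lem:coarse}, $\psi_f(K)=c\,\psi_f(K_f)$, and this has infinite order by Theorem~\ref{thm:nontrivial}. By Lemma~\ref{lem:coarse} again, $\psi_{\cP'}(K)$ has infinite order. Hence no non-zero multiple of $\psi_{\cP}(K_f)$, viewed in the summand $\LL_{\cP}$, lies in the image of $\psi$.
\end{proof}

\begin{rem}\label{rem:index}
One may instead take $\PP_n$ to be a maximal family of sequences that are pairwise strongly coprime in the sense of \cite[Definition 6.1]{CHL}. Let $q$ be an irreducible Alexander polynomial. Such a family has infinitely many members whose first entry is divisible by $q$. Otherwise we could adjoin a sequence $(q,p,\dots)$ with $p$ strongly coprime to all their second entries. The proof above, with $f=(q,1,\dots,1)$, applies to those members.
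\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
If a flat lies in a finite union of flats, then it lies in one of them. To see this, take a point of it whose free entries avoid all the polynomials prescribed by the others. Since $\supp(K\#{\pm K'})\subset\supp K\cup\supp K'$, it follows that $\GG^d_n$ is a subgroup. It also follows that the support of an element of $\GG^d_n$ contains only finitely many flats of dimension $d$.

By Proposition~\ref{prop:support}, the maps $\psi_f$ with $\dim f=d$ therefore define a homomorphism from $\GG_n^d$ to the direct sum, with kernel $\GG_n^{d-1}$. The knot $K_f$ has support $|f|$. So its image lies in the summand $\LL_f$, where it has infinite order.
\end{proof}

\subsection{Curves that survive every localization}

Fix $q$, $R$, $\Sigma$ and the sets $X_j$ as in Section~\ref{sec:operators}. Write $M=M_R$ and $\pi=\pi_1(M)$, and let $\mu$ be a meridian. The proof of Theorem~\ref{thm:nontrivial} rests on the next proposition. Note that it assumes nothing about $p_{m+2},\dots,p_{m+\ell}$.

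\begin{prop}\label{prop:survive}
Let $W$ be an $(n,\cP)$-bordism whose boundary components are zero surgeries on knots, one of them being $\pm M$. Let $G=\pi_1(W)$. Let $m\geq0$ and $\ell\geq1$, with $m+\ell\leq n$. Suppose that
\begin{itemize}
\item $\pi$ maps into $G^{(m)}$ and $\mu\notin G^{(m+1)}_{\cP}$;
\item $\mu$ generates $H_1(W)$ if $m=0$;
\item $q$ divides $p_{m+1}$.
\end{itemize}
Then some element of $X_{\ell-1}$ does not map into $G^{(m+\ell+1)}_{\cP}$.
\end{prop}

We need a lemma about the higher-order modules of $M$. The rank estimate in it is Cochran's \cite{C}; we include the proof for our coefficient systems.

Let $N$ be a PTFA group, and let $\pi\to\La=N\rtimes\Z$ send $\mu$ to a generator of $\Z$. Let $\KK$ be the skew field of quotients of $\Q N$. Let $\R_0=\KK[\mu^{\pm1}]$ be the corresponding localization of $\Q\La$. This skew Laurent polynomial ring is a principal ideal domain.

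\begin{lem}\label{lem:module}
$H_1(M;\R_0)$ is non-zero, and $H_1(\Sigma;\KK)\to H_1(M;\R_0)$ is surjective.
\end{lem}

\begin{proof}
Let $M_\infty$ be the infinite cyclic cover. As a right $\KK$-vector space, $H_1(M;\R_0)$ is $H_1(M_\infty;\KK)$. It is a finitely generated torsion $\R_0$-module \cite[Proposition 2.11]{COT}. So it has finite dimension over $\KK$ and is carried by a compact subset of $M_\infty$, and hence by every translate of that subset.

A lift of $\Sigma$ cuts $M_\infty$ into two halves. Each half contains such a translate, so each carries all of $H_1(M_\infty;\KK)$. The Mayer--Vietoris sequence now shows that every class comes from $\Sigma$.

Let $e=\dim H_1(M_\infty;\Q)\geq4$. Choose a $2$-complex $Y\simeq M_\infty$ containing a wedge $B$ of $e$ circles, with $H_1(B;\Q)\to H_1(Y;\Q)$ an isomorphism. Then
$$
H_2(Y,B;\Q)\cong H_2(M_\infty;\Q)\cong\Q .
$$
So after omitting one $2$-cell, the second boundary map of $(Y,B)$ is injective over $\Q$.

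Strebel \cite{St} proved that a map of free $\Q N$-modules is injective if it is injective after applying the augmentation. Since $\KK$ is flat over $\Q N$, it follows that $\dim_{\KK}H_2(Y,B;\KK)\leq1$. As $\dim_{\KK}H_1(B;\KK)\geq e-1$, we conclude that $\dim_{\KK}H_1(Y;\KK)\geq e-2>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:survive}]
We use induction on $\ell$. Put $k=m+\ell$ and $\G=\G_k$. We will choose a localization $\R=\Q\G S^{-1}$, with $S$ closed under the involution and containing $S_k$.

Let $I_G$ be the augmentation ideal of $\Z G$, and define
$$
d:G\longrightarrow H_1(W,*;\R)=I_G\otimes_{\Z G}\R,\qquad d(x)=(x-1)\otimes1 .
$$
Then
\begin{equation}\label{eq:cocycle}
d(xy)=d(x)y+d(y),\qquad \partial d(x)=x-1\in\R ,
\end{equation}
where $\partial$ is the $\R$-linear boundary map, whose kernel is $H_1(W;\R)$. By flatness, $H_1(W;\R)$ is the abelianization of $G^{(k)}_{\cP}$ tensored with $\R$. Since $S_k\subset S$, \eqref{eq:series} shows that $d$ vanishes on $G^{(k+1)}_{\cP}$. So it suffices to find an element of $X_{\ell-1}$ on which $d$ is non-zero.

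We use Theorem~\ref{thm:CHL}(3) in the following form.
\begin{itemize}
\item[$(*)$] If the Blanchfield form on $H_1(M;\R)$ is not identically zero, then the map $H_1(M;\R)\to H_1(W;\R)$ is not zero.
\end{itemize}

\medskip\noindent\textbf{The case $\ell=1$.}
Take $S=S_k$. The image of $\pi$ in $\G$ is infinite cyclic. Hence
$$
H_1(M;\R)=\mathcal A(R)\otimes_{\Q[\mu^{\pm1}]}\R,
$$
where $\mathcal A(R)$ is the rational Alexander module. This module is generated by the classes of the elements of $X_0$. We claim that it is non-zero.

If $m=0$, every element of $S_1$ is coprime to the symmetric polynomial $q$. So the module is $\mathcal A(R)$ itself.

If $m\geq1$, let $\delta$ be an irreducible factor of $q$. Then $\mathcal A(R)$ contains a copy of $\Q[\mu^{\pm1}]/(\delta)$. By flatness, $H_1(M;\R)$ contains the localization of $\Q\G/\delta(\mu)\Q\G$. This last module is non-zero, since $\Q\G$ is free over $\Q[\mu^{\pm1}]$. It embeds in $\Q\G/p_k(\mu)\Q\G$, because $\delta$ divides $p_k$. By Theorem~\ref{thm:CHL}(1), its localization is non-zero.

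The claim, Theorem~\ref{thm:CHL}(4) and $(*)$ together give $d(x)\neq0$ for some $x\in X_0$.

\medskip\noindent\textbf{The case $\ell\geq2$: the coefficient ring.}
Let $N=G^{(m+1)}_{\cP}/G^{(k)}_{\cP}$, a normal subgroup of $\G$. Take $S=\Q N-\{0\}$. This is a right divisor set of $\Q\G$ \cite[Proposition 4.1]{CHL}. It contains $S_k$, because $k-1\geq m+1$.

The group $\pi$ maps into $\La=N\rtimes\langle\mu\rangle\subset\G$. Let $\KK\subset\R_0\subset\R$ be as in Lemma~\ref{lem:module}. The ring $\R$ is a free left $\R_0$-module, with basis a set of representatives $\gamma$ for the cosets of $\La$, one of which is $1$. So
$$
H_1(M;\R)=H_1(M;\R_0)\otimes_{\R_0}\R .
$$

Since $\R_0$ is a principal ideal domain, the Blanchfield form on $H_1(M;\R_0)$ is non-singular \cite[Theorem 2.13]{COT}. It is non-zero by Lemma~\ref{lem:module}. Blanchfield forms are built from Poincar\'e duality, a Bockstein map and evaluation, all of which are natural in the coefficients. So on $H_1(M;\R_0)\otimes1$, the form over $\R$ is the form over $\R_0$ followed by
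$$
\mathcal K\La/\R_0\longrightarrow\mathcal K\G/\R ,
$$
where $\mathcal K$ denotes the skew field of quotients.

This map is injective. Indeed, suppose $u=\sum u_\gamma\gamma\in\R$ lies in $\mathcal K\La$. Then $su\in\R_0$ for some non-zero $s\in\R_0$, which forces $u_\gamma=0$ for $\gamma\neq1$.

By $(*)$ and Lemma~\ref{lem:module}, some class in $H_1(\Sigma;\KK)$ has non-zero image in $H_1(W;\R)$. Every such class is a $\KK$-linear combination of the generating loops of $\Sigma$. Therefore:
\begin{itemize}
\item[(a)] The right $\KK$-span of $d(X_0)$ contains a non-zero element of $\ker\partial$.
\end{itemize}
The inductive hypothesis for $j+1<\ell$ gives an element of $X_j$ outside $G^{(m+j+2)}_{\cP}$. This subgroup contains $G^{(k)}_{\cP}$. Therefore:
\begin{itemize}
\item[(b)] For $0\leq j\leq\ell-2$, some element of $X_j$ is non-trivial in $\G$.
\end{itemize}

\medskip\noindent\textbf{The case $\ell\geq2$: commutators.}
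From now on, independence means right linear independence over $\KK$. If $u$ is non-trivial in $\G$, then $\partial d(u)\neq0$. So by (a) and (b), the span of $d(X_0)$ has dimension at least $2$.

Suppose that $j\leq\ell-2$ and that the span of $d(X_j)$ has dimension at least $2$. By (b), choose $x\in X_j$ that is non-trivial in $\G$. Then choose $y\in X_j$ with $d(x)$ and $d(y)$ independent. Put
$$
z=[x,y],\qquad z'=x^{-1}zx .
$$
Both lie in $X_{j+1}$. Applying \eqref{eq:cocycle} to $yxz=xy$ and to $xz'=zx$ gives
\begin{align}
d(z)&=d(x)(y-z)+d(y)(1-y^{-1}xy),\label{eq:z}\\
d(z')&=d(z)x+d(x)(1-z').\label{eq:z'}
\end{align}
All the coefficients lie in $\Z N\subset\KK$. Since $1-y^{-1}xy\neq0$, equation \eqref{eq:z} shows that $d(x)$ and $d(z)$ are independent. In particular $d(z)\neq0$. If $j=\ell-2$, the proof is complete.

If $j<\ell-2$, we show that the span of $d(X_{j+1})$ again has dimension at least $2$. If $z$ is non-trivial in $\G$, then $1-z'\neq0$, so $d(z)$ and $d(z')$ are independent by \eqref{eq:z'}. If $z$ is trivial in $\G$, then $\partial d(z)=0$. By (b), some $u\in X_{j+1}$ has $\partial d(u)\neq0$, and then $d(z)$ and $d(u)$ are independent. So we may repeat the argument until $j=\ell-2$.
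\end{proof}

\subsection{The signature computation}

We allow mirror images in the next lemma, for use in Section~\ref{sec:square}.

\begin{lem}\label{lem:signature}
Let $f_1,\dots,f_r$ and $\cP$ be as in Theorem~\ref{thm:nontrivial}. Suppose that
$$
K=\epsilon_1K_{f_1}(J_1)\#\cdots\#\,\epsilon_rK_{f_r}(J_r)\in\F^{\cP}_{n.5},\qquad\epsilon_a=\pm1 .
$$
Then
$$
\sum_{a=1}^r\epsilon_a\bigl(c_a\,\rho_0(J_a)+\theta_a\bigr)=0 .
$$
Here each $c_a$ is a positive integer. Each $\theta_a$ is a sum of $\rho$-invariants with PTFA coefficients, one for each copy of $M_{R_1},\dots,M_{R_s}$ in $E_{f_a}$.
\end{lem}

\begin{proof}
Let $V$ be an $(n.5,\cP)$-solution for $K$. Attach the connected sum cobordism to $V$, and then attach the cobordisms $\epsilon_aE_{f_a}$. Call the result $W$, and put $G=\pi_1(W)$.

The map $H_2(M_K)\to H_2(V)$ is zero. So (E1) and the Mayer--Vietoris sequence give
$$
H_1(V)\cong H_1(W),\qquad H_2(V)\cong H_2(W)/H_2(\partial W).
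$$
The intersection form of $W$ is even and $H_1(W)$ is torsion-free, so $W$ is spin. The map $\pi_1(V)\to G$ preserves the localized series. Hence the surfaces of $V$ make $W$ an $(n,\cP)$-bordism.

Let $\phi:G\to\G_{n+1}$ be the projection. By Theorem~\ref{thm:CHL}(2) and (E2),
\begin{equation}\label{eq:zero}
\rho(\partial W,\phi)=0 .
\end{equation}
By Lemma~\ref{lem:depth}, the group of each copy of $M_{J_a}$ maps into $G^{(n)}$. Its image under $\phi$ is therefore torsion-free abelian, and is generated by the meridian. So that copy contributes $\epsilon_a\rho_0(J_a)$ to \eqref{eq:zero} if its meridian is outside $G^{(n+1)}_{\cP}$, and contributes $0$ otherwise. Let $c_a$ be the number of copies of the first kind. It remains to show that $c_a\geq1$.

Fix $a$, and use the notation of Section~\ref{sec:operators} for $f=f_a$. We claim that for each $i\leq s+1$, some copy of $M_{R_i}$ has its meridian outside $G^{(k_i)}_{\cP}$. For $i=1$ the meridian generates $H_1(W)$, so the claim holds.

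Given such a copy with $i\leq s$, apply Proposition~\ref{prop:survive} with $m=k_i-1$, $\ell=\ell_i$ and $q=q_i$. Its hypotheses hold by Lemma~\ref{lem:depth}, and because $q_i$ divides $p_{k_i}$. We obtain an infection curve outside $G^{(k_{i+1})}_{\cP}$. Its successor is the required copy of $M_{R_{i+1}}$. The case $i=s+1$ of the claim says that $c_a\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nontrivial}]
A positive multiple of $K_{f_1}\#\cdots\#K_{f_r}$ is a sum of the same form. So it suffices to show that no such sum lies in $\F^{\cP}_{n.5}$. If one did, Lemma~\ref{lem:signature} would give
$$
0=\sum_a\bigl(c_a\,\rho_0(J_{f_a})+\theta_a\bigr)\geq\sum_a\bigl(\rho_0(J_{f_a})-C_{f_a}\bigr)>0 ,
$$
which is a contradiction.
\end{proof}

\section{Another application: infections of generalized square knots}\label{sec:square}

When $T$ is a torus knot, the terms $\theta_a$ vanish and no Cheeger--Gromov constant is needed.

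\begin{lem}\label{lem:square}
Let $T$ be the $(a,b)$ torus knot, and let $M$ be zero surgery on $T\#{-T}$. Then $\rho(M,\phi)=0$ for every homomorphism $\phi$ from $\pi=\pi_1(M)$ to a PTFA group.
\end{lem}

\begin{proof}
We may assume that $\phi:\pi\to\G$ is non-trivial and surjective. Then $\G$ has infinite abelianization, so the abelianization $\alpha:\pi\to\Z$ factors through $\phi$.

The manifold $M$ is the double of the exterior of $T$, and is Seifert fibered. The regular fiber $h$ is central in $\pi$, and $\alpha(h)=\pm ab$. The $ab$-fold cyclic cover $M'$ of $M$ is a product $\Sigma\times S^1$, where $\pi_1(\Sigma)=\pi^{(1)}$ and the circle represents $h$.

Let $\phi'$ be the restriction of $\phi$ to $\pi_1(M')$. Its image is the direct product $\phi(\pi^{(1)})\times\langle\phi(h)\rangle$, which has index $ab$ in $\G$. Reflection of the circle reverses the orientation of $M'$ and preserves $\ker\phi'$. Hence $\rho(M',\phi')=0$.

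Fix a metric on $M$ and lift it to $M'$. By definition \cite{CG}, $\rho$ is the difference between the $L^2$ eta invariant of the cover and the ordinary eta invariant. The covers determined by $\phi$ and $\phi'$ are the same Riemannian manifold. The $L^2$ eta invariant is an integral over a fundamental domain, so its value for $\phi'$ is $ab$ times its value for $\phi$. Therefore
$$
\rho(M',\phi')-ab\,\rho(M,\phi)
$$
depends only on the ordinary eta invariants of $M$ and $M'$, and not on $\phi$. Comparing with $\phi=\alpha$ gives
$$
\rho(M,\phi)=\rho(M,\alpha)=\rho_0(T\#{-T})=0 ,
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Take $\Pi_1=\{q\}$ and $f=(q,1,\dots,1)$, and use the torus knot as $T$ in the construction of $D_{q,n}$. By \cite[Proposition 2.6]{COT2}, there are Arf invariant zero knots $J_1,J_2,\dots$ for which the numbers $\rho_0(J_i)$ are linearly independent over $\Q$. The knots $K_f(J_i)$ lie in $\F_n$ by Theorem~\ref{thm:trivial}.

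Suppose that $q$ divides $p_1$, and that a finite sum $\#_i\,m_iK_f(J_i)$ lies in $\F^{\cP}_{n.5}$. Lemmas~\ref{lem:signature} and \ref{lem:square} give
$$
\sum_i\operatorname{sign}(m_i)\,b_i\,\rho_0(J_i)=0
$$
for some integers $b_i\geq|m_i|$. Hence every $m_i$ is zero.
\end{proof}

\begin{thebibliography}{CHL3}

\bibitem[Bu]{Bu} J.~R. Burke, \emph{Infection by string links and new structure in the knot concordance group}, Algebr. Geom. Topol. \textbf{14} (2014).

\bibitem[Cha]{Cha} J.~C. Cha, \emph{Primary decomposition in the smooth concordance group of topologically slice knots}, arXiv:1910.14629.

\bibitem[CG]{CG} J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. \textbf{21} (1985).

\bibitem[C]{C} T.~D. Cochran, \emph{Noncommutative knot theory}, Algebr. Geom. Topol. \textbf{4} (2004).

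\bibitem[CHL3]{CHL3} T.~D. Cochran, S.~Harvey and C.~Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009).

\bibitem[CHL]{CHL} T.~D. Cochran, S.~Harvey and C.~Leidy, \emph{Primary decomposition and the fractal nature of knot concordance}, Math. Ann. \textbf{351} (2011); arXiv:0906.1373.

\bibitem[CK]{CK} T.~D. Cochran and T.~Kim, \emph{Higher-order Alexander invariants and filtrations of the knot concordance group}, Trans. Amer. Math. Soc. \textbf{360} (2008).

\bibitem[COT]{COT} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. (2) \textbf{157} (2003).

\bibitem[COT2]{COT2} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. \textbf{79} (2004).

\bibitem[CT]{CT} T.~D. Cochran and P.~Teichner, \emph{Knot concordance and von Neumann $\rho$-invariants}, Duke Math. J. \textbf{137} (2007).

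\bibitem[KKK]{KKK} M.~H. Kim, S.-G. Kim and T.~Kim, \emph{Primary decomposition of knot concordance and von Neumann rho-invariants}, arXiv:1911.08084.

\bibitem[Ki]{Ki} S.-G. Kim, \emph{Polynomial splittings of Casson--Gordon invariants}, Math. Proc. Cambridge Philos. Soc. \textbf{138} (2005).

\bibitem[KK]{KK} S.-G. Kim and T.~Kim, \emph{Polynomial splittings of metabelian von Neumann rho-invariants}, arXiv:0710.1929.

\bibitem[Le]{Le} J.~Levine, \emph{Invariants of knot cobordism}, Invent. Math. \textbf{8} (1969).

\bibitem[Li]{Li} C.~Livingston, \emph{Primary decompositions of knot concordance}, arXiv:1911.08280.

\bibitem[St]{St} R.~Strebel, \emph{Homological methods applied to the derived series of groups}, Comment. Math. Helv. \textbf{49} (1974).

\end{thebibliography}

\end{document}
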